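\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

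\title{Ergodic theorems for tame Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ergodic theory of irreducible Markov semigroups does not need equicontinuity. It suffices that the semigroup be tame, that is, that its orbits contain no $\ell^1$-sequence. On Polish spaces we obtain a mean ergodic theorem on the dual pair $(C_b(E),\cM(E))$ and a characterization of asymptotic stability; the e-property becomes a conclusion. On compact spaces we determine the long-time behaviour: the process remembers only a phase on a compact abelian group, and its transition probabilities converge along almost every phase, from all starting points.
\end{abstract}

\maketitle

\section{Introduction}

A Markov operator $S$ on the continuous functions on a compact metric space $E$ is called \emph{irreducible} if it leaves no non-empty proper closed set invariant, and \emph{equicontinuous} if each orbit $\{S^nf : n\in\N\}$ is equicontinuous. The following description of such operators goes back to Rosenblatt and Jamison \cite{Rosenblatt,Jamison,JS}.

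\begin{thm}\label{t.classic}
Let $S$ be an irreducible, equicontinuous Markov operator on $C(E)$.
\begin{enumerate}[(i)]
\item There is exactly one invariant probability measure $\mu$, and the Ces\`aro averages of every $f\in C(E)$ converge uniformly to $\dual f\mu$.
\item The powers of $S$ converge strongly if and only if every continuous eigenfunction with a unimodular eigenvalue is constant.
\item There are a compact abelian group $G$, an element $a\in G$, a continuous surjection $\pi\colon E\to G$ and a continuous family $(\mu_g)_{g\in G}$ of probability measures such that $S^nf(x)-\dual{f}{\mu_{\pi(x)+na}}\to0$ uniformly in $x$, for every $f\in C(E)$.
\end{enumerate}
\end{thm}

On Polish spaces, the place of equicontinuity is taken by the \emph{e-property}, which asks for equicontinuous orbits of bounded Lipschitz functions \cite{LS,KPS}. Gerlach and Kunze \cite{GK} studied mean ergodicity on the dual pair $(C_b(E),\cM(E))$. Under a hypothesis close to the e-property, they proved that weak convergence of the means is equivalent to a separation property of the fixed spaces. Later work has relaxed the e-property to eventual continuity \cite{GLLL,LW}, recovered it from asymptotic stability \cite{HSZ,KW}, and carried it over to quantum semigroups \cite{KN}. Convergence theorems under smoothing assumptions can be found in \cite{Gerlach,GGK}.

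To apply these criteria one must first control the oscillation of $S^nf$ near a fixed point for all large $n$, and this tends to be the main difficulty. For products of random matrices and for random homeomorphisms of the circle, for instance, equicontinuity is a substantial theorem \cite{BQ,Malicet}. What is evident in those examples is only a selection principle like that of Helly: every sequence from an orbit has a \emph{pointwise} convergent subsequence. The limit may well be discontinuous.

\medskip

The aim of this article is to show that such a selection principle is enough. We call a semigroup with this property \emph{tame}. By Rosenthal's theorem, tameness excludes only orbits which contain a copy of the unit vector basis of $\ell^1$. It follows from the e-property, but in contrast to the e-property it often holds for structural reasons, with no assumption of smoothness, contraction or moments.

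We establish all three parts of Theorem \ref{t.classic} for tame irreducible semigroups, in the appropriate form. Theorem \ref{t.mean} is a mean ergodic theorem on Polish spaces for arbitrary semigroups and means. Its separation condition involves fixed functions of the first Baire class, and continuous ones would not suffice. Theorem \ref{t.stable} characterizes asymptotic stability of irreducible one-parameter semigroups on Polish spaces. In particular, an irreducible semigroup on a compact space without non-constant continuous eigenfunctions either converges strongly or has an orbit containing an $\ell^1$-sequence.

Our main result is Theorem \ref{t.structure}. Part (iii) of Theorem \ref{t.classic} is false as it stands for tame semigroups, but we prove that it fails only at a Haar null set of phases: for almost every $g\in G$ we have $S^{n_k}f(x_k)\to\dual f{\mu_g}$ whenever $n_k\to\infty$ and $\pi(x_k)+n_ka\to g$. No starting point has to be excluded. The exceptional set is empty precisely when the e-property holds.

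\medskip

Tameness was introduced for deterministic systems by K\"ohler \cite{Koehler}; its relation to ergodic averages of such systems is studied in \cite{Kreidler,Romanov}. Huang \cite{Huang}, Kerr and Li \cite{KL} and Glasner \cite{Glasner} showed that a tame minimal homeomorphism is uniquely ergodic and an almost one-to-one extension of a rotation. Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} added that almost every fibre is a singleton. These theorems are the deterministic case of Theorem \ref{t.structure}, and we borrow from \cite{FGJO} the idea of building an independent sequence from the continuity of translations in measure. For a Markov operator the fibres are large, and the values of $S^nf$ on them are averages. The new step is Lemma \ref{l.max}, which shows that the points where $S^nf$ is almost maximal on its fibre spread out according to the invariant measure. Lemma \ref{l.principle} is a relative of the lower bound technique of \cite{LS}, and Baire's theorem was used to obtain equicontinuity in \cite{HSZ}.

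Our convergence theorems assume irreducibility. For a reducible semigroup they apply to each minimal closed invariant set, so they do not contain the reducible case of \cite[Thm 5.7]{GK}. Theorem \ref{t.structure} is proved for compact spaces only.

\medskip

Section \ref{s.tame} collects the basic properties of tame semigroups. We treat means in Section \ref{s.mean} and one-parameter semigroups in Section \ref{s.stable}. The structure theorem is proved in Section \ref{s.compact}. Section \ref{s.examples} presents classes of tame semigroups and counterexamples.

\section{Tame semigroups}\label{s.tame}

Throughout, $E$ is a non-empty Polish space. We write $C_b(E)$ for the bounded continuous functions, $\cM(E)$ for the finite signed Borel measures and $\cP(E)$ for the probability measures, and put $\dual f\nu:=\int f\,d\nu$. Measures carry the weak topology $\sigma(\cM(E),C_b(E))$. Functions are real, except when we discuss eigenfunctions. The bounded functions of the first Baire class form the space $B_1(E)$. By Baire's theorem, each of them is continuous at the points of a dense $G_\delta$-set.

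A \emph{Markov operator} is an operator $Sf(x)=\dual f{S'\delta_x}$, where $x\mapsto S'\delta_x$ is a continuous map from $E$ to $\cP(E)$. It acts on bounded Borel functions, and its adjoint $S'$ acts on $\cM(E)$. For open $U$ the function $S\one_U$ is lower semicontinuous, and for compact $K$ the set $\{S'\delta_x:x\in K\}$ is tight. A \emph{Markov semigroup} $\cS$ is a semigroup of Markov operators containing the identity. The space of invariant measures is denoted by $\fix(\cS')$.

A closed set $F$ is \emph{invariant} if $\supp S'\delta_x\subset F$ for all $x\in F$ and $S\in\cS$. The semigroup is \emph{irreducible} if $\emptyset$ and $E$ are the only such sets. The support $F$ of a positive invariant measure is invariant, because the lower semicontinuous function $S\one_{E\setminus F}$ vanishes almost everywhere and hence on $F$.

If $\mu\in\cP(E)$ is invariant, then $\cS$ acts on $L^2(\mu)$ by contractions. If $S\varphi=\lambda\varphi$ in $L^2(\mu)$ with $|\lambda|=1$, expanding the square gives
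\begin{equation}\label{eq.square}
\int_E\int_E|\varphi(y)-\lambda\varphi(x)|^2\,(S'\delta_x)(dy)\,\mu(dx)=0 .
\end{equation}
In particular, if $h\in L^2(\mu)$ is fixed by $\cS$, then the restriction of $\mu$ to any set $\{h\in B\}$ with $B$ Borel is invariant.

\begin{defn}
A norm bounded set $\cF\subset C_b(E)$ is \emph{tame} if every sequence in $\cF$ has a pointwise convergent subsequence. For a Markov semigroup $\cS$, let $\cT$ be the set of all $f\in C_b(E)$ whose orbit $\cS f$ is tame. We call $\cS$ \emph{tame} if the maps $\nu\mapsto\dual f\nu$, $f\in\cT$, generate the weak topology of $\cP(E)$.
\end{defn}

By a diagonal argument, $\cT$ is a norm closed subspace of $C_b(E)$. It contains the constants. If $\cS$ is tame, then $\cT$ separates $\cM(E)$, so it is dense in $L^2(\mu)$ for every $\mu\in\cP(E)$. If in addition $E$ is compact, then $\cT=C(E)$. A semigroup with the e-property is tame, since $\cT$ then contains the bounded Lipschitz functions.

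We need the following results of Rosenthal \cite{R74,R77} and of Bourgain, Fremlin and Talagrand \cite[Thms 3F, 4D and 5E]{BFT}.

\begin{thm}\label{t.bft}
Let $\cF\subset C_b(E)$ be norm bounded.
\begin{enumerate}[(a)]
\item $\cF$ is tame if and only if there is no compact $K\subset E$ such that $\cF|_K$ contains a sequence equivalent to the unit vector basis of $\ell^1$.
\item Let $\cF$ be tame and let $\cK$ be the closure of the convex hull $\co\cF$ in the topology of pointwise convergence. Then $\cK$ is a compact and sequentially compact subset of $B_1(E)$, and every point in the closure of a subset of $\cK$ is the limit of a sequence from that subset.
\end{enumerate}
\end{thm}

In the situation of (b), the set $\cK\cap C_b(E)$ is tame. Moreover, by dominated convergence, $h\mapsto\dual h\nu$ is continuous on $\cK$ for every $\nu\in\cM(E)$.

The next lemma is our substitute for equicontinuity. The place where a function oscillates little may depend on the function, but finitely many places suffice.

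\begin{lem}\label{l.finite}
Let $\cF\subset C_b(E)$ be tame and $\eps>0$. There are non-empty open sets $U_1,\dots,U_r$ such that every $u\in\cF$ has oscillation at most $\eps$ on at least one of them.
\end{lem}

\begin{proof}
Let $(V_j)$ be a countable base of non-empty open sets. If the claim fails, we find $u_n\in\cF$ with oscillation greater than $\eps$ on each of $V_1,\dots,V_n$. After passing to a subsequence, $(u_n)$ converges pointwise. Then the closed sets
\[ C_N:=\{x: |u_n(x)-u_N(x)|\le\eps/3\text{ for all }n\ge N\} \]
cover $E$, so one of them has interior points. This $C_N$ contains a set $V_j$ on which $u_N$ has oscillation at most $\eps/3$. Hence $u_n$ has oscillation at most $\eps$ on $V_j$ for all $n\ge N$, a contradiction.
\end{proof}

We will use the theorem of Alaoglu and Birkhoff, see \cite[Ch.~8]{EFHN}: for a semigroup of contractions on a Hilbert space, the orthogonal projection of a vector onto the fixed space belongs to the closed convex hull of its orbit.

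\begin{prop}\label{p.unique}
A tame irreducible Markov semigroup $\cS$ has at most one invariant probability measure $\mu$. If $\mu$ exists, then it has full support, every fixed function in $L^2(\mu)$ is constant, and for each $f\in C_b(E)$ a sequence in $\co(\cS f)$ converges to $\dual f\mu\one$ in $L^2(\mu)$.
\end{prop}

\begin{proof}
Let $\mu\in\cP(E)$ be invariant. Its support is $E$ by irreducibility. Let $Q$ be the orthogonal projection onto the fixed space in $L^2(\mu)$. For $f\in\cT$, the function $Qf$ is the $L^2$-limit of a sequence in $\co(\cS f)$. By Theorem \ref{t.bft}, a subsequence converges pointwise, so $Qf$ has a version $h\in B_1(E)$. Let $z$ be a point of continuity of $h$. For $\eps>0$, the restriction of $\mu$ to $\{|h-h(z)|>\eps\}$ is an invariant measure whose support misses $z$. It must therefore vanish. Thus $Qf$ is constant. As $\cT$ is dense, $Qf=\dual f\mu\one$ for all $f\in L^2(\mu)$. This proves everything except uniqueness.

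If $\mu_1,\mu_2\in\cP(E)$ are invariant, we apply the above to $\mu:=(\mu_1+\mu_2)/2$. Given $f\in C_b(E)$, choose $f_n\in\co(\cS f)$ converging to $\dual f\mu\one$ in $L^2(\mu)$. Then $\dual f{\mu_i}=\dual{f_n}{\mu_i}\to\dual f\mu$ for $i=1,2$. Hence $\mu_1=\mu_2$.
\end{proof}

\section{Convergence of means}\label{s.mean}

We work with the means of \cite[Def.~3.1]{GK}. A net $(A_\alpha)$ of Markov operators is an \emph{average scheme} for $\cS$ if the following holds for all $f\in C_b(E)$, $\nu\in\cM(E)$ and $S\in\cS$.
\begin{enumerate}[({A}1)]
\item $A_\alpha f$ and $A_\alpha'\nu$ lie in the closures of $\co(\cS f)$ and $\co(\cS'\nu)$, respectively, for the weak topologies of the pair $(C_b(E),\cM(E))$.
\item $A_\alpha(S-I)f$ and $(S-I)A_\alpha f$ tend to $0$ in norm, and so do $A_\alpha'(S'-I)\nu$ and $(S'-I)A'_\alpha\nu$.
\end{enumerate}
The Ces\`aro averages of a one-parameter semigroup are the main example. The scheme is \emph{weakly ergodic} if all nets $(A_\alpha f)$ and $(A'_\alpha\nu)$ converge in the respective weak topologies. We put
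\[ \fix_1(\cS):=\{h\in B_1(E): Sh=h\text{ for all }S\in\cS\}. \]

\begin{thm}\label{t.mean}
Let $\cS$ be a tame irreducible Markov semigroup with an average scheme $(A_\alpha)$. The following are equivalent.
\begin{enumerate}[(i)]
\item The scheme is weakly ergodic.
\item Each of the nets $(A_\alpha'\delta_x)$, $x\in E$, has a cluster point in $\cM(E)$.
\item $\fix(\cS')$ separates $\fix_1(\cS)$.
\item There is $\mu\in\cP(E)$ such that $A_\alpha f\to\dual f\mu\one$ uniformly on compact sets for every $f\in C_b(E)$.
\end{enumerate}
These conditions always hold if $E$ is compact.
\end{thm}

The convergence in (iv) is convergence in the strict topology, so the compactness hypothesis \cite[Hyp.~5.1]{GK} is here a consequence. The proof rests on a maximum principle, which we will use again in Section \ref{s.stable}.

\begin{lem}\label{l.principle}
Let $\mu\in\cP(E)$ have full support and let $(u_\alpha)$ be a net in a tame subset of $C_b(E)$ with $u_\alpha\to0$ in $L^1(\mu)$. Suppose that a set $\mathscr R$ of Markov operators has the following properties.
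\begin{enumerate}[(a)]
\item For every $x\in E$, the closure of $\{T'\delta_x:T\in\mathscr R\}$ contains $\mu$.
\item For every $T\in\mathscr R$ there are indices $\alpha_T$, defined for large $\alpha$ and eventually exceeding any given index, such that $\|u_\alpha-Tu_{\alpha_T}\|_\infty\to0$.
\end{enumerate}
Then $u_\alpha\to0$ uniformly on compact sets.
\end{lem}

\begin{proof}
We may assume $\|u_\alpha\|_\infty\le1$. Put
\[ M:=\sup_{K\text{ compact}}\ \limsup_\alpha\ \sup_K|u_\alpha| \]
and suppose that $M>2\eps>0$. Take $U_1,\dots,U_r$ from Lemma \ref{l.finite} and let $\delta:=\frac12\min_i\mu(U_i)>0$. For large $\beta$, every $U_i$ contains a point at which $|u_\beta|<\eps$. Consequently $|u_\beta|\le2\eps$ on $U_{i(\beta)}$ for some index $i(\beta)$.

Fix a compact set $K$ and $\eta>0$. The probability measures $\nu$ with $\nu(U_i)>\delta$ for all $i$ form a neighbourhood of $\mu$. By (a), lower semicontinuity and compactness, there are $T_1,\dots,T_n\in\mathscr R$ such that each $x\in K$ has an index $j$ with
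\begin{equation}\label{eq.lower}
T_j\one_{U_i}(x)>\delta\qquad\text{for }i=1,\dots,r.
\end{equation}
Choose a compact set $L$ with $T_j\one_{E\setminus L}\le\eta$ on $K$ for all $j$. For large $\beta$ we have $|u_\beta|\le M+\eta$ on $L$, and therefore
\[ |u_\beta|\le M+\eta-(M-2\eps)\one_{U_{i(\beta)}}+\one_{E\setminus L}\qquad\text{on }E. \]
For $x\in K$ and $j$ as in \eqref{eq.lower}, this gives $|T_ju_\beta(x)|\le M+2\eta-\delta(M-2\eps)$. By (b), the same number bounds $\limsup_\alpha\sup_K|u_\alpha|$. Since $\delta$ depends neither on $K$ nor on $\eta$, we arrive at $M\le M-\delta(M-2\eps)$, which is absurd.
\end{proof}

\begin{lem}\label{l.extend}
Let $\cS$ be tame, $\mu\in\cP(E)$ and $(T_\alpha)$ a net of Markov operators. If $T_\alpha f\to\dual f\mu\one$ uniformly on compact sets for all $f\in\cT$, then the same is true for all $f\in C_b(E)$.
\end{lem}

\begin{proof}
Given $f\in C_b(E)$ and a non-empty compact set $K$, let $x_\alpha$ maximize $|T_\alpha f-\dual f\mu|$ on $K$. The measures $T'_\alpha\delta_{x_\alpha}$ converge to $\mu$ when tested against $\cT$, hence weakly. Now test against $f$.
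\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mean}]
As finite measures on $E$ are tight, (iv) implies (i). Clearly (i) implies (ii), and (ii) is automatic for compact $E$.

Assume (ii). By (A2), every cluster point of $(A_\alpha'\delta_x)$ is an invariant probability measure. By Proposition \ref{p.unique} there is only one such measure $\mu$. It now follows from (A1) that $\mathscr R:=\co\cS$ satisfies condition (a) of Lemma \ref{l.principle}, and that $A_\alpha'\mu=\mu$.

To prove (iv), let $f\in\cT$ with $\dual f\mu=0$ and put $u_\alpha:=A_\alpha f$. These functions form a tame set by (A1) and Theorem \ref{t.bft}. For $g\in\co(\cS f)$ we have
\[ \|u_\alpha\|_{L^2(\mu)}\le\|A_\alpha(f-g)\|_\infty+\|g\|_{L^2(\mu)}. \]
The first term tends to $0$ by (A2), and the second can be made arbitrarily small by Proposition \ref{p.unique}. So $u_\alpha\to0$ in $L^1(\mu)$. Condition (b) holds with $\alpha_T=\alpha$ by (A2). Lemmas \ref{l.principle} and \ref{l.extend} yield (iv).

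Still assuming (ii), we prove (iii). Let $h\in\fix_1(\cS)$ with $\dual h\mu=0$, and suppose that $\|h\|_\infty>\eps>0$. By Proposition \ref{p.unique}, $h=0$ almost everywhere. Hence $h$ vanishes at its points of continuity, and $|h|\le\eps$ on a non-empty open set $U$. For each $x$ there is $T\in\co\cS$ with $T\one_U(x)>\delta:=\mu(U)/2$, so that
\[ |h(x)|=|Th(x)|\le\|h\|_\infty-\delta(\|h\|_\infty-\eps). \]
Taking the supremum over $x$ gives a contradiction. Thus $h=0$.

Finally, assume (iii). Since $\one\in\fix_1(\cS)$, there is a non-zero invariant measure. If $\nu$ is invariant, then so is $|\nu|$, because $|\nu|\le S'|\nu|$ and both sides have the same mass. Hence $\fix(\cS')$ is spanned by the unique invariant probability measure $\mu$. For $f\in\cT$, the net $(A_\alpha f)$ lies in the compact set $\cK$ which Theorem \ref{t.bft} associates with $\cS f$. Let $h\in\cK$ be a cluster point. Integration is continuous on $\cK$, so $\dual h\mu=\dual f\mu$, and (A2) gives $h\in\fix_1(\cS)$. By (iii), $h=\dual f\mu\one$. Therefore $A_\alpha f\to\dual f\mu\one$ pointwise for all $f\in\cT$. This means $A'_\alpha\delta_x\to\mu$ for all $x$, and (ii) follows.
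\end{proof}

\section{One-parameter semigroups}\label{s.stable}

From now on $\cS=(S_t)_{t\in\II}$ is a one-parameter Markov semigroup, where $\II=\N_0$ or $\II=[0,\infty)$. In the second case we require $(t,x)\mapsto S_tf(x)$ to be continuous for all $f\in C_b(E)$. In the first case $\int_0^\tau\dots dt$ stands for the sum over $0\le t<\tau$. The Ces\`aro averages are $A_\tau:=\frac1\tau\int_0^\tau S_t\,dt$.

An \emph{eigenfunction} is a non-zero complex function $\varphi$ with $S_t\varphi=\chi(t)\varphi$ for all $t$, where $\chi(t)=e^{i\omega t}$ for some real $\omega$. We call $\chi$ its \emph{eigenvalue}.

\begin{thm}\label{t.stable}
For an irreducible one-parameter Markov semigroup the following are equivalent.
\begin{enumerate}[(i)]
\item There is $\mu\in\cP(E)$ such that $S_t'\delta_x\to\mu$ for all $x\in E$.
\item There is $\mu\in\cP(E)$ such that $S_tf\to\dual f\mu\one$ uniformly on compact sets for all $f\in C_b(E)$.
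\item The semigroup is tame, each net $(A_\tau'\delta_x)$ has a cluster point, and every bounded continuous eigenfunction is constant.
\end{enumerate}
In this case the semigroup has the e-property.
\end{thm}

That (i) forces the e-property is known from \cite{HSZ,KW}. The point of the theorem is that (iii) is sufficient. We first show that tameness rules out discontinuous eigenfunctions.

We use the splitting theorem of Jacobs, de Leeuw and Glicksberg in the following form, see \cite[\S2.4]{Krengel}. If a strongly continuous one-parameter semigroup of contractions on a complex Banach space has relatively compact orbits, then the space is the direct sum of the closed span of the eigenvectors (in the above sense) and the space of vectors whose orbits tend to $0$. On a Hilbert space the sum is orthogonal.

\begin{prop}\label{p.eigen}
Let $\cS$ be tame and irreducible, with invariant probability measure $\mu$.
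\begin{enumerate}[(a)]
\item The eigenvalues in $L^2(\mu)$ are simple and form a countable group. Every eigenfunction in $L^2(\mu)$ has a continuous version $\varphi$ of constant modulus, and
\begin{equation}\label{eq.eigen}
\varphi(y)=\chi(t)\varphi(x)\qquad\text{for all }x\in E,\ t\in\II\text{ and }y\in\supp S_t'\delta_x .
\end{equation}
\item If $f\in L^2(\mu)$ is orthogonal to all eigenfunctions, then $S_tf\to0$ in $L^2(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
By dominated convergence, the orbit of each $f\in\cT$ is relatively compact in $L^2(\mu)$. As $\cT$ is dense, all orbits are relatively compact, and the splitting theorem gives (b).

Let $\varphi$ be an eigenfunction with eigenvalue $\chi$. By \eqref{eq.square}, the function $|\varphi|$ is fixed and thus constant; we normalize it to $1$. It also follows from \eqref{eq.square} that products and conjugates of eigenfunctions are eigenfunctions. Hence the eigenvalues are simple and form a group, which is countable since $L^2(\mu)$ is separable.

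Choose $f\in\cT$ not orthogonal to $\varphi$. The theorem of Alaoglu and Birkhoff, applied to the operators $\overline{\chi(t)}S_t$, gives convex combinations of the functions $\overline{\chi(t)}S_tf$ which converge in $L^2(\mu)$ to a non-zero multiple of $\varphi$. Their real and imaginary parts lie in the convex hull of the tame set $\cS f\cup(-\cS f)$. By Theorem \ref{t.bft}, we may assume that the real and imaginary parts of $\varphi$ belong to $B_1(E)$. In particular, $\varphi$ is continuous at some point $z$.

Let $\TT$ be the unit circle, let $\tilde\mu$ be the image of $\mu$ in $E\times\TT$ under $x\mapsto(x,\varphi(x))$, and let $\Gamma$ be its support. The projection of $\Gamma$ to $E$ is closed and has full measure. So all sections $\Gamma_x\subset\TT$ are non-empty, and $\Gamma_z$ is a singleton. By \eqref{eq.square}, $\tilde\mu$ is invariant under the Markov operators with transition probabilities $(x,\zeta)\mapsto S_t'\delta_x\otimes\delta_{\chi(t)\zeta}$. Hence $\Gamma$ is an invariant set for them, that is,
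\begin{equation}\label{eq.sections}
\chi(t)\Gamma_x\subset\Gamma_y\qquad\text{whenever }y\in\supp S_t'\delta_x .
\end{equation}
For $\eps>0$, the set $\{x:\diam\Gamma_x\ge\eps\}$ is closed because $\TT$ is compact, and invariant by \eqref{eq.sections}. It misses $z$, so it is empty. Thus $\Gamma$ is the graph of a function. This function is continuous, as its graph is closed, and it equals $\varphi$ almost everywhere. Now \eqref{eq.sections} becomes \eqref{eq.eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stable}]
Obviously (ii) implies (i). Assume (i). Every sequence of times has a subsequence which converges in $\II\cup\{\infty\}$, so all orbits are tame. The other two conditions in (iii) are immediate.

Assume (iii). Theorem \ref{t.mean} provides an invariant $\mu\in\cP(E)$ with $A_\tau'\delta_x\to\mu$ for all $x$. Let $f\in C_b(E)$ with $\dual f\mu=0$. By Proposition \ref{p.eigen}, $S_tf\to0$ in $L^1(\mu)$. From $|S_{t+s}f|\le S_t|S_sf|$ we obtain
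\[ \limsup_{\tau\to\infty}\frac1\tau\int_0^\tau|S_tf(x)|\,dt\le\inf_{s\in\II}\dual{|S_sf|}\mu=0\qquad(x\in E). \]
Adding this relation for finitely many such $f$, we see that $\mu$ lies in the closure of $\{S_t'\delta_x:t\in\II\}$. For $f\in\cT$ with $\dual f\mu=0$ we may therefore apply Lemma \ref{l.principle} with $u_t:=S_tf$ and $\mathscr R:=\cS$; condition (b) holds since $u_t=S_su_{t-s}$. Together with Lemma \ref{l.extend} this gives (ii).

Finally, let $x_n\to x$ and $f\in C_b(E)$. On the compact set formed by these points, (ii) makes $|S_tf(x_n)-S_tf(x)|$ uniformly small for large $t$. For bounded $t$ we use the joint continuity. Hence $\cS f$ is equicontinuous.
\end{proof}

\section{The structure theorem}\label{s.compact}

In this section $E$ is compact and $\cS=(S_t)_{t\in\II}$ is tame and irreducible. By Theorem \ref{t.mean}, there is a unique invariant $\mu\in\cP(E)$, and $A_\tau f\to\dual f\mu\one$ uniformly for every $f\in C(E)$.

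Let $G$ be the dual of the discrete group of eigenvalues. It is a compact metrizable abelian group; we write it additively and denote its normalized Haar measure by $m$. The formula $\iota(t)(\chi):=\chi(t)$ defines a continuous homomorphism $\iota\colon\II\to G$. By Weyl's criterion, $\iota(t)$ is equidistributed in $G$.

Fix $x_0\in E$ and let $\varphi_\chi$ be the continuous eigenfunction with eigenvalue $\chi$ and $\varphi_\chi(x_0)=1$. As eigenvalues are simple, $\varphi_{\chi\chi'}=\varphi_\chi\varphi_{\chi'}$. Thus $\pi(x)(\chi):=\varphi_\chi(x)$ defines a continuous map $\pi\colon E\to G$. Since $\dual{\varphi_\chi}\mu=0$ for $\chi\ne1$, it maps $\mu$ to $m$, and so it is surjective. By \eqref{eq.eigen},
\begin{equation}\label{eq.phase}
\pi(y)=\pi(x)+\iota(t)\qquad\text{for all }y\in\supp S_t'\delta_x .
\end{equation}
We refer to $\pi(x)+\iota(t)$ as the \emph{phase} at time $t$.

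\begin{defn}
A point $g\in G$ is \emph{regular} if there is $\mu_g\in\cP(E)$ such that $S'_{t_k}\delta_{x_k}\to\mu_g$ for all sequences $(x_k)$ in $E$ and $(t_k)$ in $\II$ with $t_k\to\infty$ and $\pi(x_k)+\iota(t_k)\to g$. The set of regular points is denoted by $G_0$.
\end{defn}

Such sequences exist for every $g$, because $\pi$ is surjective. Hence $\mu_g$ is unique, and by \eqref{eq.phase} it is carried by $\pi^{-1}(g)$.

\begin{thm}\label{t.structure}
Let $\cS$ be a tame irreducible one-parameter Markov semigroup on a compact metric space.
\begin{enumerate}[(a)]
\item $G_0$ is a $G_\delta$-set with $m(G_0)=1$, and $\mu=\int_{G_0}\mu_g\,dm(g)$.
\item The semigroup has the e-property if and only if $G_0=G$. In that case $S_tf(x)-\dual f{\mu_{\pi(x)+\iota(t)}}\to0$ uniformly in $x$, for every $f\in C(E)$.
\item If $\iota$ is surjective, in particular if $G$ is finite, then $G_0=G$.
\end{enumerate}
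\end{thm}

The proof needs some notation and three lemmas. For $f\in C(E)$, let $\hat f\circ\pi$ be the conditional expectation of $f$ given $\pi$ under $\mu$. The eigenfunctions span a dense subspace of $L^2(m)\circ\pi$, so Proposition \ref{p.eigen}(b) says that
\begin{equation}\label{eq.exact}
S_t(f-\hat f\circ\pi)\to0\qquad\text{in }L^2(\mu).
\end{equation}
We also introduce the envelopes
\[ M^f_t(g):=\max\{S_tf(x):\pi(x)+\iota(t)=g\},\qquad N^f_t:=-M_t^{-f}. \]
By compactness, $M_t^f$ is upper semicontinuous on $G$. By \eqref{eq.phase}, it decreases as $t$ increases. So the limits $M^f:=\lim_tM^f_t$ and $N^f:=\lim_tN_t^f$ exist, they are upper and lower semicontinuous, respectively, and $N^f\le M^f$.

\begin{lem}\label{l.regular}
A point $g$ is regular if and only if $M^f(g)=N^f(g)$ for all $f\in C(E)$. The common value is then $\dual f{\mu_g}$.
\end{lem}

\begin{proof}
Let $t_k\to\infty$ and $g_k:=\pi(x_k)+\iota(t_k)\to g$. For fixed $t$ and large $k$ we have $S_{t_k}f(x_k)\le M_t^f(g_k)$. Upper semicontinuity gives $\limsup_kS_{t_k}f(x_k)\le M^f(g)$, and likewise $\liminf_kS_{t_k}f(x_k)\ge N^f(g)$. This proves sufficiency. For necessity, take $t_k=k$ and let $x_k$ attain $M_k^f(g)$ or $N_k^f(g)$.
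\end{proof}

The next lemma is the heart of the argument. For a Borel set $B\subset G$ and $h\in C(E)$ we put
\[ q_h(\theta):=\int_Eh(x)\one_B(\pi(x)+\theta)\,d\mu(x)=\int_{B-\theta}\hat h\,dm\qquad(\theta\in G). \]
This function is continuous, since translation is continuous in $L^1(m)$.

\begin{lem}\label{l.max}
Let $f,h\in C(E)$ with $0\le h\le1$, let $B\subset G$ be a Borel set of positive measure, and let $b<\inf_BM^f$ and $\delta>0$. Then the set
\[ Z:=\{t\in\II: q_h(\iota(t))\ge\delta\ \text{ and }\ S_tf\le b\text{ on }\{h>0\}\} \]
has density zero.
\end{lem}

\begin{proof}
We drop the superscript $f$ and put $\gamma:=\inf_BM-b>0$. Fix $\tau\in\II$. The pairs $(g,x)$ with $\pi(x)+\iota(\tau)=g$ and $S_\tau f(x)=M_\tau(g)$ form a Borel set whose sections over $G$ are non-empty and compact. By the uniformization theorem of Arsenin and Kunugui \cite[Thm 18.18]{Kechris}, this set contains the graph of a Borel map $G\to E$. Let $\nu$ be the image of $m|_B$ under that map, and put
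\[ \nu_t:=S_{\tau-t}'\nu\qquad(0\le t\le\tau). \]
By \eqref{eq.phase} and the choice of $\nu$,
\begin{equation}\label{eq.nu}
\pi_*\nu_t=m|_{B-\iota(t)}\qquad\text{and}\qquad\dual{S_tf}{\nu_t}=\int_BM_\tau\,dm\ge\int_BM\,dm .
\end{equation}

We first show that $\nu_t$ has little mass where $S_tf\le b$. The function
\[ x\mapsto M_t(\pi(x)+\iota(t))-S_tf(x) \]
is non-negative. By \eqref{eq.nu}, its integral with respect to $\nu_t$ is at most
\[ \eps_t:=\int_B(M_t-M)\,dm, \]
and it is at least $\gamma$ at $\nu_t$-almost every point of $\{S_tf\le b\}$. Note that $\eps_t$ does not depend on $\tau$ and tends to $0$ as $t\to\infty$. We conclude that
\begin{equation}\label{eq.small}
\dual h{\nu_t}\le\eps_t/\gamma\qquad\text{for }t\in Z,\ t\le\tau .
\end{equation}

Next we compare $\dual h{\nu_t}$ with $q_h(\iota(t))$. Given $\eta>0$, choose $\psi\in C(G)$ with $\|\hat h-\psi\|_{L^1(m)}<\eta$. By \eqref{eq.exact} there is $s\ge1$ such that the continuous function $u:=|S_s(h-\psi\circ\pi)|$ satisfies $\dual u\mu<\eta$. Neither $\psi$ nor $s$ depends on $\tau$. For $t<\tau-s$ we have $\nu_t=S_s'\nu_{t+s}$, and $\dual{\psi\circ\pi}{\nu_t}=\int_{B-\iota(t)}\psi\,dm$ by \eqref{eq.nu}. Therefore
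\[ |\dual h{\nu_t}-q_h(\iota(t))|\le\dual u{\nu_{t+s}}+\eta . \]
Combining this with \eqref{eq.small}, we get
\begin{equation}\label{eq.combined}
\delta\one_Z(t)\le\eps_t/\gamma+\dual u{\nu_{t+s}}+\eta\qquad(0\le t<\tau-s).
\end{equation}
Since $\nu$ has mass at most $1$,
\[ \frac1\tau\int_0^{\tau-s}\dual u{\nu_{t+s}}\,dt\le\dual{A_\tau u}\nu\le\|A_\tau u\|_\infty, \]
and the right-hand side tends to $\dual u\mu<\eta$ as $\tau\to\infty$. Averaging \eqref{eq.combined} over $t$ thus shows that $Z$ has upper density at most $2\eta/\delta$. As $\eta$ was arbitrary, the proof is complete.
\end{proof}

\begin{lem}\label{l.split}
Let $f\in C(E)$, let $B\subset G$ be a Borel set of positive measure, and assume $\sup_BN^f<a<b<\inf_BM^f$. Let $U_1,\dots,U_r\subset E$ be non-empty open sets such that
\[ m\Big(\bigcap_{i=1}^r(B-\pi(x_i))\Big)>0\qquad\text{for all }x_1\in U_1,\dots,x_r\in U_r . \]
Then there is $t\in\II$ such that, on each $U_i$, the function $S_tf$ takes a value less than $a$ and a value greater than $b$.
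\end{lem}

\begin{proof}
Choose $h_i\in C(E)$ with $0\le h_i\le1$ and $\{h_i>0\}=U_i$. By Fubini's theorem and since $\mu$ has full support,
\[ \int_G\prod_{i=1}^rq_{h_i}\,dm=\int_{E^r}m\Big(\bigcap_{i=1}^r(B-\pi(x_i))\Big)\prod_{i=1}^rh_i(x_i)\,d\mu^{\otimes r}(x)>0 . \]
Hence there are $\delta>0$ and a non-empty open set $O\subset G$ on which $q_{h_i}\ge\delta$ for all $i$. By equidistribution, the times $t$ with $\iota(t)\in O$ have positive lower density. For each $i$, apply Lemma \ref{l.max} to $f$ and $b$, and also to $-f$ and $-a$. This yields $2r$ sets of density zero. Any $t$ outside these sets with $\iota(t)\in O$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.structure}]
(a) We claim that $M^f=N^f$ almost everywhere, for every $f\in C(E)$. If not, there are $a<b$ and a Borel set $B$ with $\kappa:=m(B)>0$ and $\sup_BN^f<a<b<\inf_BM^f$. Fix an invariant metric on $G$ and choose $\rho_k>0$ such that
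\[ m(B\mathbin\triangle(B+g))\le4^{-k-1}\kappa\qquad\text{whenever $g$ is within distance $\rho_k$ of $0$.} \]
We construct times $t_k$ and non-empty open sets $U_w\subset E$, indexed by the finite words $w$ in the letters $0$ and $1$, such that for all words $w$ of length $k$:
\begin{enumerate}[(1)]
\item $\diam\pi(U_w)\le\rho_k$;
\item the closures of $U_{w0}$ and $U_{w1}$ are contained in $U_w$;
\item $S_{t_k}f<a$ on $U_{w0}$ and $S_{t_k}f>b$ on $U_{w1}$.
\end{enumerate}
For the empty word take any non-empty open set satisfying (1). Suppose the sets have been chosen up to length $k$, and pick arbitrary points $x_w\in U_w$ for $|w|=k$. For a shorter word $v$ put $x_v:=x_{v0\dots0}$, and write $B_v:=B-\pi(x_v)$ for $|v|\le k$. If $|v|<k$, then $B_{v0}=B_v$. Moreover, $x_v$ and $x_{v1}$ both lie in $U_v$, so that $m(B_v\setminus B_{v1})\le4^{-|v|-1}\kappa$. A point of $B_\emptyset$ which misses some $B_w$ with $|w|=k$ belongs to one of the sets $B_v\setminus B_{v1}$. Hence
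\[ m\Big(\bigcap_{|w|=k}B_w\Big)\ge\kappa-\sum_{j=0}^{k-1}2^j4^{-j-1}\kappa\ge\kappa/2 . \]
By Lemma \ref{l.split} there is $t_k$ such that each $U_w$ with $|w|=k$ contains a point where $S_{t_k}f<a$ and a point where $S_{t_k}f>b$. Small enough neighbourhoods of these points serve as $U_{w0}$ and $U_{w1}$. This completes the construction.

By (2) and compactness, the sets along any infinite word have a common point. By (3), at this point we have $S_{t_k}f<a$ or $S_{t_k}f>b$, as prescribed by the letters of the word. So no subsequence of $(S_{t_k}f)$ converges pointwise. This contradicts $\cT=C(E)$ and proves the claim.

The envelopes $M^f$ and $N^f$ are $1$-Lipschitz in $f$ for the supremum norm. In Lemma \ref{l.regular} it therefore suffices to let $f$ run through a countable dense set. As $M^f-N^f$ is non-negative and upper semicontinuous, $G_0$ is a $G_\delta$-set of full measure. Integrating
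\begin{equation}\label{eq.sandwich}
N_t^f(\pi(x)+\iota(t))\le S_tf(x)\le M^f_t(\pi(x)+\iota(t))
\end{equation}
with respect to $\mu$ and letting $t\to\infty$, we find $\dual f\mu=\int_{G_0}\dual f{\mu_g}\,dm(g)$.

(b) If $G_0=G$, then $M^f=N^f$ is continuous. The upper semicontinuous functions $M_t^f-N_t^f$ decrease to $0$, and they do so uniformly by Dini's theorem. Now \eqref{eq.sandwich} gives the asserted uniform convergence. The functions $M^f(\pi(\cdot)+\theta)$, $\theta\in G$, are equicontinuous, so the e-property follows.

Conversely, the e-property makes all orbits in $C(E)$ relatively compact, because the Lipschitz functions are dense. By the splitting theorem, each $f\in C(E)$ has the form $\psi\circ\pi+f_0$ with $\psi\in C(G)$ and $\|S_tf_0\|_\infty\to0$. Then $M^f=N^f=\psi$, and so $G_0=G$.

(c) From the definition we read off $M^f_{t+s}(g+\iota(s))=M_t^{S_sf}(g)$. By Lemma \ref{l.regular}, $G_0+\iota(\II)\subset G_0$. As $G_0$ is non-empty, it equals $G$ if $\iota$ is surjective. The range of $\iota$ is dense, so this is the case when $G$ is finite.
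\end{proof}

\begin{rem}
For every $f\in C(E)$ we have, uniformly in $x\in E$,
\[ \frac1\tau\int_0^\tau\big|S_tf(x)-M^f(\pi(x)+\iota(t))\big|\,dt\to0 . \]
Indeed, for $t\ge s$ the integrand is at most $(M_s^f-N_s^f)(\pi(x)+\iota(t))$. By upper semicontinuity and equidistribution, the upper limit is at most $\int_G(M_s^f-N^f_s)\,dm$, which tends to $0$ as $s\to\infty$.
\end{rem}

\begin{rem}\label{r.det}
Let $S_1f=f\circ\gamma$ for a minimal homeomorphism $\gamma$. Then $M^f(g)$ is the maximum of $f$ on $\pi^{-1}(g)$. So $g$ is regular exactly when this fibre is a singleton, and Theorem \ref{t.structure}(a) becomes the theorem of \cite{Huang,KL,Glasner,FGJO} quoted in the introduction.
\end{rem}

\section{Examples and counterexamples}\label{s.examples}

The first two examples describe semigroups for which tameness requires no information about their long-time behaviour.

\begin{example}
Let $E$ be compact and let $\Gamma$ be a semigroup of continuous self-maps of $E$ in which every sequence has a pointwise convergent subsequence. This covers:
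\begin{enumerate}[(a)]
\item the linear group acting on the projective space over a local field, since $\gamma_n/\|\gamma_n\|$ converges along a subsequence and one can repeat the argument on the kernel of the limit \cite{F73};
\item the monotone continuous maps of an interval and the homeomorphisms of the circle, by Helly's theorem;
\item the homeomorphisms of a dendrite \cite{GM};
\item the adjoints of the contractions of a separable Banach space not containing $\ell^1$, acting on the weak$^*$ compact unit ball of the dual, by \cite{R74}.
\end{enumerate}
Let $p$ be any Borel probability measure on $C(E,E)$ that is concentrated on $\Gamma$, and put $Sf:=\int f\circ\gamma\,dp(\gamma)$. For $n\ge1$, the function $S^nf$ lies in the norm closed convex hull of the tame set $\{f\circ\gamma:\gamma\in\Gamma\}$. By Theorem \ref{t.bft}, the powers of $S$ form a tame semigroup. Hence Theorem \ref{t.structure} applies on every minimal non-empty closed invariant set $F$.

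In particular, let $\gamma_1,\gamma_2,\dots$ be independent with law $p$. The law of $\gamma_n\cdots\gamma_1x$ converges, uniformly in $x\in F$, to a limit independent of $x$, unless there are $\lambda\ne1$ and a continuous $\varphi\colon F\to\TT$ with $\varphi\circ\gamma=\lambda\varphi$ on $F$ for all $\gamma\in\supp p$. No moment or regularity condition enters, and $\supp p$ need not generate a group. For strongly irreducible matrices and for circle homeomorphisms, the results of \cite{BQ,Malicet} also give information outside the minimal sets, which ours do not.
\end{example}

\begin{example}
Let $E=[0,1]$. If the total variation $\Var(S_tf)$ is bounded in $t$ for each Lipschitz function $f$, then $\cS$ is tame by Helly's theorem. This is so if the operators preserve monotonicity. It is also so for $Sf=\int f\circ\gamma\,dp(\gamma)$ when the random continuous map $\gamma$ is injective in mean in the sense of \cite{BOS}, that is,
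\[ \int\#\gamma^{-1}(y)\,dp(\gamma)\le1\qquad\text{for all but countably many }y. \]
Indeed, for continuous $f$ of bounded variation, Banach's indicatrix formula gives $\Var(f\circ\gamma)\le\int\#\gamma^{-1}(y)\,|df|(y)$, and hence $\Var(Sf)\le\Var(f)$. The maps themselves may be chaotic here. For instance, $p$ may charge the tent map.
\end{example}

Read in the opposite direction, our results produce $\ell^1$-sequences.

\begin{example}
Let $E$ be compact and suppose that, for some $t>0$, all measures $S_t'\delta_x$ have full support. This holds for spin systems with finite range and strictly positive rates. Then $\cS$ is irreducible. Evaluating a continuous eigenfunction at a point where its modulus is maximal shows that it is constant. By Theorems \ref{t.stable} and \ref{t.bft}(a), exactly one of the following holds: the semigroup converges strongly to a projection of rank one, or some orbit contains a sequence equivalent to the unit vector basis of $\ell^1$.
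\end{example}

The remaining examples mark the limits of our theorems. First, in Theorem \ref{t.mean}(iii) one cannot restrict attention to continuous fixed functions, as one can under the hypothesis of \cite[Thm 5.7]{GK}.

\begin{example}
Let $E$ consist of the pairs $(k,j)\in\N_0\times(\N\cup\{\infty\})$ with $k\le j$. With the product topology it is countable and locally compact. Put $\nu:=\sum_{j\ge1}2^{-j}\delta_{(0,j)}$ and $p_k:=2^{-k-1}$, and define a Markov operator by
\[ S'\delta_{(k,j)}:=(1-p_k)\delta_{(k+1,j)}+p_k\nu\quad(k<j),\qquad S'\delta_{(j,j)}:=\nu\quad(j<\infty). \]
Its powers are tame because $E$ is countable. They are irreducible because the isolated points are dense and each of them is reached from everywhere. On the isolated points the chain restarts from $\nu$ after a time of mean at most $\sum_j2^{-j}(j+1)$. So it has an invariant probability measure $\mu$ carried by these points. By Proposition \ref{p.unique}, all bounded continuous fixed functions are constant, and hence $\fix(\cS')$ separates them. However, the upper semicontinuous function given by
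\[ h(k,\infty):=\prod_{l\ge k}(1-p_l)>0,\qquad h(k,j):=0\quad(j<\infty), \]
belongs to $\fix_1(\cS)$ and satisfies $\dual h\mu=0$. By Theorem \ref{t.mean}, no average scheme is weakly ergodic.
\end{example}

\begin{example}
Theorem \ref{t.mean} needs irreducibility. The maps $x\mapsto x^2$ and $x\mapsto x/2$ induce tame semigroups on $[0,1]$. For the Ces\`aro averages of the first, (ii) holds and (i) fails. For those of the second, (iv) holds and (iii) fails, as the fixed function $\one_{(0,1]}$ shows.

Tameness cannot be omitted either. For a minimal homeomorphism of the torus which is not uniquely ergodic \cite{F61}, Theorem \ref{t.mean}(ii) holds and (iv) fails. For a weakly mixing, minimal and uniquely ergodic homeomorphism of a Cantor set, the means converge uniformly and all continuous eigenfunctions are constant, but the powers do not converge.
\end{example}

\begin{example}
The exceptional set in Theorem \ref{t.structure} can be dense. A Sturmian shift is minimal and tame; it acts by rotating a circle in which the points of one orbit have been doubled, so Helly's theorem applies. Here $G$ is the circle, and by Remark \ref{r.det} the set $G\setminus G_0$ is that orbit. The corresponding semigroup is thus tame and irreducible but lacks the e-property.
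\end{example}

\end{document}
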